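# Small moments of the parabolic Anderson model with moving catalysts: An averaging approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic Anderson model on $\mathbb Z^d$ driven by independent random walks, the simple exclusion process or the voter model. We prove that the annealed Lyapunov exponent exists for every real order $p>0$, and that it converges to the quenched exponent as $p\downarrow0$ if and only if $d\ge3$ ($d\ge5$ for the voter model). This answers a question of Gärtner, den Hollander and Maillard. We also determine the speed of upper large deviations of the growth rate in every dimension. The proof combines a multiscale expansion of the catalyst, based on its dual heat equation, with a comparison to a slightly denser equilibrium.

## 1. Introduction

The parabolic Anderson model is a basic model of growth in a random medium, with applications to population dynamics, reaction kinetics and directed polymers. It describes a reactant that diffuses on the lattice and reproduces at a rate proportional to the local amount of a catalyst $\xi$. Given the catalyst, the mean reactant density solves
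$$
\partial_tu(x,t)=\kappa\Delta u(x,t)+\gamma\,\xi(x,t)\,u(x,t),\qquad u(\cdot,0)=\delta_0. \tag{1.1}
$$
Here $\kappa,\gamma>0$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. The growth of $u$ is measured by the quenched and annealed Lyapunov exponents
$$
\lambda_0=\lim_{t\to\infty}\frac1t\log u(0,t),\qquad 
\lambda_p=\lim_{t\to\infty}\frac1{pt}\log\mathbb E[u(0,t)^p].
$$
The quenched exponent is the one observed in a single realization of the medium. The annealed exponents are easier to study, but they are governed by rare realizations. The two are linked by the relation $\lambda_p\downarrow\lambda_0$ as $p\downarrow0$, which the replica method takes for granted. It requires that faster than typical growth be exponentially unlikely.

The relation is known to hold when $\xi$ is white in time. Catalysts made of moving particles have polynomially decaying correlations, and a favourable fluctuation can persist for a long time. For such catalysts, Gärtner, den Hollander and Maillard (2012, Section 1.5) posed the problem of proving that $\lambda_p$ exists for all real $p>0$ and that $\lambda_p\downarrow\lambda_0$. We solve this problem for their three catalysts, with nearest-neighbour dynamics. The answer depends on the dimension.

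**Theorem.** *Under the assumptions of Theorem 3.1, let $D=d$ for independent walks and exclusion, and $D=d-2$ for the voter model. For all $\kappa,\gamma>0$, the exponent $\lambda_p$ exists for every $p>0$, and*
$$
\lim_{p\downarrow0}\lambda_p=\lambda_0\quad\Longleftrightarrow\quad D\ge3 .
$$
*Upper large deviations of $t^{-1}\log u(0,t)$ have speed $\sqrt t$ if $D=1$, speed $t/\log t$ if $D=2$, and speed $t$ if $D\ge3$.*

Section 2 formulates the problem and reviews earlier work. Section 3 gives a formal expansion and states the results. Section 4 introduces the graphical representations of the catalysts and derives exponential bounds from the dual equation. Section 5 contains estimates that hold along all reactant paths at once, and Section 6 uses them to prove the main result.

## 2. Formulation of the catalytic growth problem

Let $P_s(x,y)$ be the transition function of simple random walk on $\mathbb Z^d$ with jump rate one, and let $|\cdot|$ be the supremum norm. We will use the standard bounds
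$$
P_s(x,y)\le Cs^{-d/2},\qquad P_{2r^2}(x,y)\ge cr^{-d}\quad\text{if }|x-y|\le r,\ r\ge1. \tag{2.1}
$$
The catalyst $\xi_t=\xi(\cdot,t)$, $t\in\mathbb R$, is one of the following stationary processes with density $\rho$.

- **(H$_{\rm RW}$)** Independent rate-one simple random walks in Poisson equilibrium, with $d\ge1$ and $\rho>0$.
- **(H$_{\rm EX}$)** The rate-one simple symmetric exclusion process in Bernoulli equilibrium, with $d\ge1$ and $0<\rho<1$.
- **(H$_{\rm VM}$)** The rate-one nearest-neighbour voter model in its extremal equilibrium, with $d\ge3$ and $0<\rho<1$.

We write $\mathbb P,\mathbb E$ for the catalyst and $\|Y\|_p=\mathbb E[Y^p]^{1/p}$. Let $X$ be the random walk with generator $\kappa\Delta$, started at $x$ at time $s$ under $\mathrm P_{s,x}$, and set
$$
U_{s,t}(x,y)=\mathrm E_{s,x}\Big[\exp\Big(\gamma\int_s^t\xi(X_w,w)\,dw\Big);\,X_t=y\Big].
$$
By the Feynman–Kac formula, $u(x,t)=U_{0,t}(0,x)$. The total mass $Z_t=\sum_xu(x,t)$ is nondecreasing in $t$.

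Gärtner, den Hollander and Maillard (2012, Theorem 1.1) show that the limit $\lambda_0=\lambda_0(\gamma,\rho)\in[\gamma\rho,\infty)$ exists almost surely and in mean. Finiteness under (H$_{\rm RW}$) rests on Kesten and Sidoravicius (2003). By superadditivity,
$$
\mathbb E\log u(0,t)\le\lambda_0t. \tag{2.2}
$$
The function $\gamma\mapsto\lambda_0(\gamma,\rho)$ is convex, hence continuous on $(0,\infty)$.

For white noise, the model was studied by Carmona and Molchanov (1994), and $\lambda_p\downarrow\lambda_0$ was proved by Cranston, Mountford and Shiga (2002). When the medium is independent in time, concentration of $\log u$ follows from martingale arguments, as in Comets, Shiga and Yoshida (2003). For our catalysts, a local change of the medium affects its entire future, and those arguments do not apply directly.

The exponents $\lambda_p$ of integer order were analysed by Gärtner and den Hollander (2006), Gärtner, den Hollander and Maillard (2007, 2010), and Maillard, Mountford and Schöpfer (2012). They found in particular that these exponents are maximal when $D\le2$. Under (H$_{\rm RW}$) with $d\le2$, the failure of $\lambda_p\downarrow\lambda_0$ can already be deduced from the first of these papers. The speeds in our theorem are known for the occupation time of one site: see Cox and Griffeath (1984), Arratia (1985), Landim (1992), and Bramson, Cox and Griffeath (1988). The occupation time is linear in $\xi$, whereas $\log u$ involves an optimization over paths.

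The works closest to ours are Kesten and Sidoravicius (2003) and Erhard, den Hollander and Maillard (2014, 2015). They control the catalyst along all paths by a multiscale analysis. This yields finiteness of $\lambda_0$ and, under mixing conditions, its independence of the initial datum and its limit as $\kappa\to\infty$. We take the multiscale strategy from these papers. Our problem additionally requires the correct speed, at every level above the unknown constant $\lambda_0$. We are not aware of earlier bounds of this kind for any of the three catalysts.

## 3. Formal expansions and the main results

For $t\ge16$ put
$$
g_t=\begin{cases}\sqrt t,&D=1,\\ \log t,&D=2,\\ 1,&D\ge3,\end{cases}
\qquad b_t=\frac t{g_t}.
$$
The occupation time $\int_0^t\xi(0,s)\,ds$ has variance of order $tg_t$. If $\log u(0,t)$ behaved in the same way, the cumulant expansion
$$
\frac1t\log\|u(0,t)\|_p=\frac1t\,\mathbb E\log u(0,t)+\frac p{2t}\operatorname{Var}\log u(0,t)+\cdots
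$$
would place the transition between quenched and annealed behaviour at $p\asymp1/g_t$. This is only a heuristic: we have no control of the higher cumulants, and the reactant can follow the favourable parts of the catalyst. Nevertheless, the predicted scale is correct.

Set $\lambda_*=\infty$ under (H$_{\rm RW}$) and $\lambda_*=\gamma$ otherwise.

**Theorem 3.1.** *Assume (H$_{\rm RW}$), (H$_{\rm EX}$) or (H$_{\rm VM}$), and let $\kappa,\gamma>0$. Then $\lambda_0<\lambda_*$, and the following statements hold.*

1. *The limit $\lambda_p\in[\lambda_0,\infty]$ exists for every real $p>0$. If $D\ge3$, then $\lambda_p\downarrow\lambda_0$ as $p\downarrow0$. If $D\le2$, then $\lambda_p=\lambda_*$ for all $p>0$.*

2. *For every $\delta>0$ there is $c>0$ such that, for all large $t$,*
$$
\|Z_t\|_p\le e^{(\lambda_0+\delta)t}\qquad\text{whenever }0<p\le c/g_t .
$$

3. *For every $\lambda\in(\lambda_0,\lambda_*)$ there are $c,C>0$ such that, for all large $t$,*
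$$
e^{-Cb_t}\le\mathbb P\big(u(0,t)\ge e^{\lambda t}\big)\le\mathbb P\big(Z_t\ge e^{\lambda t}\big)\le e^{-cb_t}.
$$

4. *If $D\ge3$ and $\lambda\in(\lambda_0,\lambda_*)$, then*
$$
-\lim_{t\to\infty}\frac1t\log\mathbb P\big(u(0,t)\ge e^{\lambda t}\big)=\sup_{p>0}p(\lambda-\lambda_p)\in(0,\infty).
$$

By parts 2 and 3 and Jensen's inequality, $t^{-1}\log\|u(0,t)\|_{p_t}$ tends to $\lambda_0$ if $p_tg_t\to0$, and to $\lambda_*$ if $p_tg_t\to\infty$.

The central statement is part 2. To prove it, we expand the catalyst into differences of its predictions from times $T,2T,4T,\dots$ in the past. These predictions are linear in the configuration, so the dual heat equation controls every term. It follows that no path of bounded speed spends much time where the predicted density noticeably exceeds $\rho$. Elsewhere we compare the catalyst with a denser equilibrium, for which a law of large numbers suffices. For the voter model, this comparison also uses the convexity of $\log u$ in $\xi$.

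The following notation keeps track of exponential moments. Write $R\preceq\sigma$ if $\mathbb E\,e^{R/\sigma}\le1$. In that case $\mathbb P(R\ge y)\le e^{-y/\sigma}$, $cR\preceq c\sigma$ for $c>0$, and $R\preceq\sigma'$ for $\sigma'\ge\sigma$. By Hölder's inequality, $R\preceq\sigma$ and $R'\preceq\sigma'$ imply $R+R'\preceq\sigma+\sigma'$. For a countable family,
$$
R_\omega\preceq\sigma\ \text{ for all }\omega,\quad\sum_\omega e^{-e_\omega}\le1
\quad\Longrightarrow\quad\sup_\omega\,(R_\omega-\sigma e_\omega)\preceq\sigma. \tag{3.1}
$$

## 4. Probabilistic representation of the catalysts

We use the usual graphical constructions; see Liggett (1985).

Under (H$_{\rm EX}$), the contents of each edge are exchanged at rate $1/(2d)$. The resulting *lines* are simple random walks, and they carry independent Bernoulli$(\rho)$ colours.

Under (H$_{\rm VM}$), each site copies each neighbour at rate $1/(2d)$. Following the copying arrows backwards gives coalescing random walks, which we also call lines. The classes of eventually coalescing lines carry independent Bernoulli$(\rho)$ colours.

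Let $\mathcal F_t$ be generated by the catalyst and the graphical data, or the particle paths, up to time $t$. In all three cases the remote past of $\xi$ is trivial. Hence $\xi$ is ergodic under each space-time shift with nonzero time component.

**Lemma 4.1.** *Nonnegative increasing functionals of $(\xi_s)_{s\le t}$ and of $(\xi_s)_{s\ge t}$ are positively correlated. Under (H$_{\rm VM}$), any two nonnegative increasing functionals of $\xi$ are positively correlated.*

*Proof.* The voter model is an attractive spin system, and its equilibrium is obtained as a limit from a product initial law. So the second statement is the correlation inequality of Harris (1977); see Liggett (1985, Section II.2).

The other two processes are reversible and attractive. Given $\xi_t$, the two functionals are independent, and their conditional means are increasing in $\xi_t$. The law of $\xi_t$ is a product measure, so the FKG inequality applies. ∎

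Let $t_0\le t_1\le\dots\le t_n$, and let $h_i\ge0$ be summable functions on $\mathbb Z^d$. To the linear functional $S=\sum_{i=1}^n\langle h_i,\xi_{t_i}\rangle$ we associate the dual function
$$
\varphi_s=\sum_{i:\,t_i\ge s}P_{t_i-s}h_i,
$$
which solves the backward heat equation with sources $h_i$. For all three catalysts, $\mathbb E[S\mid\mathcal F_{t_0}]=\langle\varphi_{t_0},\xi_{t_0}\rangle$.

**Proposition 4.2.** *Suppose $\beta:=\sup_s\|\varphi_s\|_\infty\le1/2$. Then*
$$
\log\mathbb E[e^S\mid\mathcal F_{t_0}]\le
\begin{cases}
(1+2\beta)\langle\varphi_{t_0},\xi_{t_0}\rangle&\text{under (H}_{\rm RW}\text{) or (H}_{\rm EX}),\\[2pt]
\langle\varphi_{t_0},\xi_{t_0}\rangle+\int_{t_0}^\infty\|\varphi_s\|_{\ell^2}^2\,ds&\text{under (H}_{\rm VM}).
\end{cases}
$$
*The second bound also holds for signed $h_i$.*

*Proof.* For one walk $Y$ started from $x$ at time $t_0$, put $w(x)=E\exp\sum_ih_i(Y_{t_i})$. Expand the exponential, order the indices and apply the Markov property, as in Khasminskii's lemma. This gives
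$$
w(x)\le1+\varphi_{t_0}(x)\sum_{k\ge0}\beta^k\le\exp\big((1+2\beta)\varphi_{t_0}(x)\big).
$$
For independent walks, $\mathbb E[e^S\mid\mathcal F_{t_0}]=\prod_xw(x)^{\xi_{t_0}(x)}$.

For exclusion, the comparison inequality of Liggett (1985, Proposition VIII.1.7) gives, for bounded $f\ge1$ and any initial configuration $\eta$,
$$
\mathbb E_\eta\prod_xf(x)^{\xi_s(x)}\le\prod_x(P_sf(x))^{\eta(x)}.
$$
Applying this successively at $t_n,\dots,t_1$ yields the same product as an upper bound.

For the voter model, $M_s=\mathbb E[S\mid\mathcal F_s]$ is a martingale that jumps by $\pm\varphi_s(x)$ when site $x$ flips. Each site flips at rate at most one, and $e^a-1-a\le a^2$ for $|a|\le1$. Hence $\exp(M_s-\int_{t_0}^s\|\varphi_w\|_{\ell^2}^2dw)$ is a supermartingale. ∎

For $\tau\ge1$ put $v(n,\tau)=\sum_{k=1}^n(k\tau)^{-D/2}$.

**Corollary 4.3.** *Let $H=\sum_{i\in I}P_{s_i}\xi_{t_i}(x_i)$, where $|I|\le n$, the $t_i\ge t_0$ are distinct points of $\tau\mathbb Z$, and $s_i\ge\tau$. There is $C_0=C_0(d)$ such that, for $0<a\le1$ and $\sigma=C_0v(n,\tau)/a$,*
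$$
H-(1+a)\,\mathbb E[H\mid\mathcal F_{t_0}]-a|I|\preceq\sigma\quad\text{conditionally on }\mathcal F_{t_0}, \tag{4.1}
$$
$$
H-(1+a)\rho|I|-a|I|\preceq\sigma. \tag{4.2}
$$

*Proof.* Take $h_i=P_{s_i}(x_i,\cdot)/\sigma$. By (2.1), $\beta\le Cv(n,\tau)/\sigma\le a/2$ when $C_0$ is large. Under (H$_{\rm VM}$),
$$
\int_{\mathbb R}\|\varphi_s\|_{\ell^2}^2ds\le\frac C{\sigma^2}\sum_{i,j\in I}(\tau+|t_i-t_j|)^{1-d/2}\le\frac{C|I|v(n,\tau)}{\sigma^2}\le\frac{a|I|}\sigma .
$$
Thus Proposition 4.2 gives (4.1). As $t_0\to-\infty$, we have $\mathbb E[H\mid\mathcal F_{t_0}]\to\rho|I|$, and Fatou's lemma gives (4.2). ∎

## 5. Preliminary estimates

For an integer $\tau\ge2$, define the predicted density at $x$ during $[i\tau,(i+1)\tau]$ by
$$
M_\tau(i,x)=\max\{P_s\xi_{(i-1)\tau}(x):s\in\mathbb N,\ \tau\le s\le2\tau\}.
$$
The length of a finite sequence $\mathbf x=(x_0,x_1,\dots)$ is $\ell(\mathbf x)=\sum_i|x_i-x_{i-1}|$, where $x_{-1}=0$. Passing to a subsequence does not increase the length.

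**Proposition 5.1.** *For every $\delta\in(0,1]$ there is $C$ with the following property. For all integers $\tau\ge2$ and all $t\ge\max(\tau,16)$, there is $R\preceq Cg_t$ such that, simultaneously for all sequences $\mathbf x$,*
$$
\tau\sum_{0\le i<t/\tau}\big(M_\tau(i,x_i)-\rho-\delta\big)_+\le C\tau^{-1/4}\,t\log\Big(e+\frac{\ell(\mathbf x)}t\Big)+R .
$$

*Proof.* Put $\tau_j=2^j\tau$ and $n_j=\lceil t/\tau_j\rceil$. Let $J\ge0$ be minimal with $\tau_J\ge g_t^{3/2}$, so that $\tau_J\le t$. Set $a_j=a/(j+1)^2$ for $j<J$ and $a_J=a$. Define thresholds by
$$
\rho_{J+1}=\rho,\qquad\rho_j=(1+a_j)\rho_{j+1}+a_j.
$$
Since $\sum a_j\le3a$, we can choose $a=a(\delta,\rho)$ so that $\rho_0\le\rho+\delta$ and $\prod(1+a_j)\le2$. Let
$$
Y_j(\mathbf x)=\tau_j\sum_{i<n_j}\big(M_{\tau_j}(i,x_i)-\rho_j\big)_+,\qquad Y_{J+1}=0.
$$
It suffices to bound $Y_0$.

Fix $j$, a sequence $\mathbf x$, a set $I\subset\{0,\dots,n_j-1\}$ and integers $s_i\in[\tau_j,2\tau_j]$. Put $H_i=P_{s_i}\xi_{(i-1)\tau_j}(x_i)$. For $j<J$ and $m=\lfloor i/2\rfloor$, put $\hat H_i=\mathbb E[H_i\mid\mathcal F_{(m-1)\tau_{j+1}}]$. This conditioning adds $\tau_j$ or $2\tau_j$ to $s_i$, so
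$$
\hat H_i\le M_{\tau_{j+1}}(m,x_i). \tag{5.1}
$$
For $j=J$ put $\hat H_i=\rho$. We claim that
$$
\sum_{i\in I}\big(H_i-(1+a_j)\hat H_i-a_j\big)\preceq\sigma_j, \tag{5.2}
$$
where $\sigma_j=C_0v(2,\tau_j)/a_j$ for $j<J$ and $\sigma_J=C_0v(n_J,\tau_J)/a$. For $j=J$ this is (4.2). For $j<J$, the terms with $\lfloor i/2\rfloor=m$ are $\mathcal F_{m\tau_{j+1}}$-measurable, so we can apply (4.1) successively in $m$.

There are at most $(\tau_j+2)^{n_j}$ choices of $I$ and $(s_i)_{i\in I}$. We may therefore apply (3.1) to (5.2) with the weights
$$
e_j(\mathbf x)=n_j\log(C\tau_j)+(d+1)\sum_{i<n_j}\log(1+|x_i-x_{i-1}|).
$$
By concavity of the logarithm,
$$
\tau_je_j(\mathbf x)\le Ct\,(\log\tau_j)\log(e+\ell(\mathbf x)/t).
$$

Now choose $I$ and $(s_i)$ to realize $Y_j(\mathbf x)$, and write
$$
H_i-\rho_j=\big(H_i-(1+a_j)\hat H_i-a_j\big)+(1+a_j)(\hat H_i-\rho_{j+1}).
$$
Using (5.1), we obtain a random variable $R_j\preceq\tau_j\sigma_j$ such that, for all $\mathbf x$,
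$$
Y_j(\mathbf x)\le\sigma_j\tau_je_j(\mathbf x)+R_j+(1+a_j)Y_{j+1}(\mathbf x'). \tag{5.3}
$$
Here $x'_m$ is whichever of $x_{2m},x_{2m+1}$ gives the larger value of $M_{\tau_{j+1}}(m,\cdot)$. In particular, $\ell(\mathbf x')\le\ell(\mathbf x)$.

Finally, $\sigma_j\le C(j+1)^2\tau_j^{-1/2}$ for $j<J$, and $\sigma_J\le Cg_t/\tau_J\le C\tau_J^{-1/3}$. Since $\tau_j<g_t^{3/2}$ for $j<J$,
$$
\sum_{j\le J}\sigma_j\log\tau_j\le C\tau^{-1/4},\qquad\sum_{j\le J}\tau_j\sigma_j\le CJ^2g_t^{3/4}+Cg_t\le Cg_t.
$$
Iterating (5.3) proves the claim. ∎

The next lemma allows us to truncate the unbounded catalyst. Let $N$ be the number of jumps of $X$ in $[0,t]$.

**Lemma 5.2.** *Assume (H$_{\rm RW}$). For every $\delta>0$ there are $K,C$ such that, for all large integers $t$, some $R\preceq Cg_t$ satisfies*
$$
\int_0^t(\xi(X_s,s)-K)_+\,ds\le\delta(t+N)+R
$$
*for all nearest-neighbour paths $X$ started at the origin.*

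*Proof.* Let $\xi^*(y,k)$ count the particles that visit $y$ during $[k,k+1]$. After its first visit, a particle stays at $y$ until time $k+1$ with probability at least $e^{-1}$. Hence, for $i=\lfloor k/\tau\rfloor$,
$$
\mathbb E[\xi^*(y,k)\mid\mathcal F_{(i-1)\tau}]\le e\,M_\tau(i,y). \tag{5.4}
$$

Fix $I\subset\{0,\dots,t-1\}$ and $\mathbf y=(y_k)_{k\in I}$, and put
$$
Y(I,\mathbf y)=\sum_{k\in I}\big(\xi^*(y_k,k)-6M_\tau(\lfloor k/\tau\rfloor,y_k)\big).
$$
Given $\mathcal F_{(i-1)\tau}$, the particles make independent contributions in $[0,\tau]$ to the terms with $\lfloor k/\tau\rfloor=i$. Since $e^a\le1+2a$ on $[0,1]$, (5.4) shows that the sum of these terms is conditionally $\preceq\tau$. That sum is $\mathcal F_{(i+1)\tau}$-measurable. Treating even and odd $i$ separately, we get $Y(I,\mathbf y)\preceq2\tau$.

For $\varepsilon>0$ and large $\alpha=\alpha(\varepsilon)$,
$$
\sum_{I,\mathbf y}e^{-\alpha|I|-\varepsilon(t+\ell(\mathbf y))}\le e^{-\varepsilon t}\Big(1+e^{-\alpha}\sum_ze^{-\varepsilon|z|}\Big)^t\le1 .
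$$
By (3.1), there is $R'\preceq2\tau$ such that, for all $I$ and $\mathbf y$,
$$
Y(I,\mathbf y)\le2\tau\alpha|I|+2\tau\varepsilon(t+\ell(\mathbf y))+R'.
$$

Set $K=2\tau\alpha+6(\rho+1)$. Given a path, let $y_k$ maximize $\xi^*(\cdot,k)$ among the sites it visits during $[k,k+1]$, and let $I=\{k:\xi^*(y_k,k)>K\}$. Every subsequence of $(y_k)$ has length at most $N$. The integral in the statement is at most
$$
\sum_{k\in I}(\xi^*(y_k,k)-K)\le2\tau\varepsilon(t+N)+R'+6\sum_{k<t}\big(M_\tau(\lfloor k/\tau\rfloor,y_k)-\rho-1\big)_+ .
$$
In the last sum, bound each group of $\tau$ terms by $\tau$ times its largest term. Proposition 5.1 then bounds the sum by $C\tau^{-1/4}(t+N)+R''$ with $R''\preceq Cg_t$. Choose first $\tau$ large and then $\varepsilon$ small. ∎

For an integer $T$, a constant $B\ge1$ and a field $\zeta\ge0$, define the block free energy
$$
G_T^\gamma(\zeta)=\max_{|x|\le T}\log\mathrm E_{T,x}\Big[\exp\Big(\gamma\int_T^{2T}\zeta(X_s,s)\,ds\Big);\ \text{at most }BT\text{ jumps in }[T,2T]\Big].
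$$
It is convex and increasing in $\zeta$. The proof of part (2) below follows the usual argument for shape theorems; compare Drewitz, Gärtner, Ramírez and Sun (2012).

**Lemma 5.3.**

1. *If $\rho'\ge\rho$, then $\lambda_0(\gamma,\rho')\le\lambda_0(\gamma\rho'/\rho,\rho)$.*
2. *For all $B\ge1$ and $\delta>0$, $\ \mathbb P(G_T^\gamma(\xi)>(\lambda_0+\delta)T)\to0$ as $T\to\infty$.*

*Proof.* (1) Start from the catalyst $\xi'$ of density $\rho'$. Retain each particle, occupied line or occupied class independently with probability $\rho/\rho'$. The result is a catalyst $\xi$ of density $\rho$ with $\mathbb E[\xi\mid\xi']=(\rho/\rho')\xi'$. Since $\log u(0,t)$ is convex in the catalyst, Jensen's inequality gives the claim.

(2) By reflection symmetry, concatenation of paths and (2.2),
$$
2\,\mathbb E\log U_{0,s}(0,z)=\mathbb E\log\big(U_{0,s}(0,z)U_{s,2s}(z,0)\big)\le2\lambda_0s.
$$
So for fixed $k\in\mathbb N$ and $z\in\mathbb Z^d$, the subadditive ergodic theorem shows that $n^{-1}\log U_{0,(k+2)n}(0,nz)$ converges to a constant not exceeding $(k+2)\lambda_0$.

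Take $n=\lceil T/k\rceil$. Any $x,y$ with $|x|,|y|\le(B+1)T$ lie within distance $n$ of points $nz,nz'$, where $z,z'$ range over a finite set independent of $T$. A prescribed displacement of size at most $n$, in a time between $n$ and $2n$, has probability at least $e^{-Cn}$. As $\xi\ge0$, for large $T$ we get
$$
U_{0,T}(x,y)\le e^{2Cn}\,U_{-n,(k+1)n}(nz,nz').
$$
Sum over $y$ and use stationarity. With probability tending to one, $G_T^\gamma(\xi)/T\le((k+2)\lambda_0+2C+1)/k$. Now choose $k$ large. ∎

## 6. Proof of the main result

We first extend Lemma 5.3(2) to every initial configuration whose predicted density is close to $\rho$ or lower. Call $\xi_0$ *$\delta'$-sparse* if
$$
M_T(1,x)\le\rho+\delta'\qquad\text{for all }|x|\le T^2.
$$

**Proposition 6.1.** *For every $\delta>0$ there is $\delta'\in(0,1)$ with the following property. For all $K,B\ge1$ there are numbers $\pi_T\to0$ such that, whenever $\xi_0$ is $\delta'$-sparse,*
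$$
\mathbb P\big(G_T^\gamma(\xi\wedge K)>(\lambda_0+\delta)T\mid\mathcal F_0\big)\le\pi_T .
$$

For independent walks we use the soft local time coupling of Popov and Teixeira (2015), as in Hilário et al. (2015). For exclusion we use a version of the matching argument of Baldasso and Teixeira (2018), which was extended to all dimensions by Hilário, Ungaretti, Valesin and Vares (2025). The voter model needs a different argument.

*Proof.* Put $\rho'=\rho+4\delta'$ and $\gamma'=\gamma/(1-\delta')$. By Lemma 5.3(1) and continuity in $\gamma$, we can choose $\delta'$ so that $\rho'$ is an admissible density and
$$
\lambda_0(\gamma',\rho')<\lambda_0+\delta/4.
$$
Let $\xi'$ be the stationary catalyst of density $\rho'$. Lemma 5.3(2) gives
$$
\mathbb P\big(G_T^{\gamma'}(\xi')>(\lambda_0+\delta/2)T\big)\to0. \tag{6.1}
$$
Set $\varepsilon=\min\{1/2,\delta/(4\gamma K)\}$, $\ t_2=T+\lfloor\varepsilon T\rfloor$ and $\mathcal B=\{|x|\le(B+1)T\}\times[t_2,2T]$. Then $G_T^\gamma(\xi\wedge K)\le\delta T/4+G_T^\gamma(\xi1_{\mathcal B})$. So it suffices to prove
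$$
\mathbb P\big(G_T^\gamma(\xi1_{\mathcal B})>(\lambda_0+3\delta/4)T\mid\mathcal F_0\big)\to0 \tag{6.2}
$$
uniformly over sparse $\xi_0$.

From now on we condition on such a $\xi_0$. We call a quantity *negligible* if it is uniformly $o(T^{-k})$ for every $k$. Let $\Lambda=\{|x|\le T^2\}$ and $r=\lfloor T^{1/(10d+20)}\rfloor$.

The expected number of chains of $L$ successive graphical marks starting at a given site, within a time interval of length $s$, is at most $(Cs)^L/L!$. Suppose $L\ge r$ and $L/s\to\infty$. Then, up to negligible probability, no line that visits $\Lambda$ travels a distance $L$ in such an interval. We use this without further mention.

**Independent walks.** We construct a coupling with $\xi\le\xi'$ on $\mathcal B$ up to negligible probability. Then (6.1) implies (6.2).

Let $y_i$ be the positions of the particles at time zero. The soft local time construction provides independent standard exponential variables $e_i$ and a unit Poisson process $\Pi$ on $\mathbb Z^d\times\mathbb R_+$ such that
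$$
\xi_T(x)\le\Pi(\{x\}\times[0,S(x)]),\qquad S(x)=\sum_ie_iP_T(y_i,x).
$$
For $x\in\Lambda$ and $\theta=T^{1/4}$, sparseness and (2.1) give
$$
\log\mathbb E\,e^{\theta S(x)}\le\theta(1+CT^{-1/4})(\rho+\delta').
$$
Hence $S\le\rho'$ on $\Lambda$ up to negligible probability. Put $\xi'_T(x)=\Pi(\{x\}\times[0,\rho'])$. On that event, let each $\xi$-particle in $\Lambda$ follow its own $\xi'$-particle after time $T$.

To reach $\mathcal B$, any other $\xi$-particle must enter $\Lambda$ and then make $T^2/2$ jumps within time $T$. By (5.4), the expected number of particles visiting $\Lambda$ during $[T,2T]$ is $O(T^{2d+1})$. So this has negligible probability.

**Exclusion.** Again we construct a coupling with $\xi\le\xi'$ on $\mathcal B$. Start $\xi'$ at time $T$, independently of $\xi$. Each edge rings at rate $1/d$, and a fair coin is tossed at each ring. The lines and $\xi$ are exchanged on heads. So is $\xi'$, except when $\xi-\xi'$ takes the values $+1$ and $-1$ at the two endpoints. In that case $\xi'$ is exchanged on tails.

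Both marginals are exclusion processes. Discrepancies are never created and move with the lines. Two opposite discrepancies annihilate when an edge joining them rings.

Let $s_k=T+kr^2$ for $0\le k\le m=r^{d+1}$, so that $s_m\le t_2$ for large $T$. Tile $\mathbb Z^d$ by cubes of side $r$. For a cube $Q\subset\Lambda$, apply Proposition 4.2 to a small multiple of $1_Q$, and the binomial tail bound to $\xi'$. Up to negligible probability,
$$
\sum_{x\in Q}\xi_{s_k}(x)\le(\rho+2\delta')|Q|\le\sum_{x\in Q}\xi'_{s_k}(x).
$$
At time $s_k$ we can therefore match the positive discrepancies injectively to negative ones in the same cube.

Call a matched pair *successful* if an edge joining its two lines rings before time $s_{k+1}$. The waiting time for such a ring has the law of the meeting time of two independent walks. By (2.1), each pair is successful with conditional probability at least $q=cr^{-d}$. In a successful pair, at least one member has been annihilated by time $s_{k+1}$. Each annihilation concerns at most two pairs.

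Let $a_k$ and $a_k'$ be the expected numbers of positive discrepancies at time $s_k$ in the balls of radius $T^2-5kr^3$ and $T^2-(5k+4)r^3$. Lines move by less than $r^3$ in each round. Up to negligible errors, it follows that
$$
a_{k+1}\le a_k',\qquad a_{k+1}\le a_k-\tfrac q2a_k',
$$
and hence $a_{k+1}\le a_k/(1+q/2)$. Since $a_0\le|\Lambda|$ and $qm=cr$, the number $a_m$ is negligible. Discrepancies outside the last ball reach $\mathcal B$ with negligible probability. This gives the desired coupling.

**Voter model.** Put $t_1=T+\lfloor\varepsilon T/2\rfloor$, $\ m=\lfloor(t_1-T)/r^4\rfloor$ and $s_k=t_1-kr^4$ for $0\le k\le m$. Let $\mathcal A_s$ be the set of positions at time $s$ of the backward lines from $\mathbb Z^d\times\{t_2\}$. Call a point of $\mathcal A_s$ *isolated* if no other point of $\mathcal A_s$ lies within distance $r^2$. For $k<m$, define
$$
\xi^{(k)}(x,t)=\xi(x,t)\,1_{\mathcal B}(x,t)\,1\{\text{the line from }(x,t)\text{ is isolated at time }s_k\}.
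$$

*Step 1. For each $k$ there is a coupling with $\xi^{(k)}\le\xi'$ up to negligible probability.*

Apply Proposition 4.2 to $h=\pm r^{1/4}P_r(y,\cdot)$. As $d\ge3$, we have $\int\|\varphi_s\|_{\ell^2}^2ds\le C$. For $y\in\Lambda$, the conditional mean of $P_r\xi_{s_k-r}(y)$ is $P_{s_k}\xi_0(y)\le\rho+\delta'$. For $\xi'$ we let $t_0\to-\infty$. Thus, up to negligible probability,
$$
P_r\xi_{s_k-r}(y)\le\rho+2\delta'\le P_r\xi'_{s_k-r}(y)\qquad\text{for all }y\in\Lambda. \tag{6.3}
$$

Use the same arrows for $\xi$ and $\xi'$ after time $s_k$. These arrows determine the isolated points. Condition on them and on both configurations at time $s_k-r$. The backward walks from the isolated points in $\Lambda$ meet during $[s_k-r,s_k]$ with negligible probability. So, up to a negligible error in total variation, the colours of these points in each process are independent, with the means appearing in (6.3). Couple them monotonically. Following the common arrows gives the claim.

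*Step 2. Up to negligible probability, each line from $\mathcal B$ is isolated at $(1-\delta')m$ or more of the times $s_0,\dots,s_{m-1}$.*

We first bound the number of lines that can merge. The number of descendants of a space-time point is a time-changed simple symmetric random walk. At size $n\ge1$, it jumps at a rate between $2$ and $2n$. The lower bound on the rate shows that it survives for time $s$ with probability at most $Cs^{-1/2}$. The upper bound shows, by induction on $j$, that its $j$th moment at time $s$ is at most $C_j(1+s)^{j-1}$.

A site $y$ belongs to $\mathcal A_{t_1}$ exactly when the descendants of $(y,t_1)$ survive until $t_2$. For distinct $y_1,\dots,y_j$, the conditional probabilities of these $j$ events are martingales. An arrow enlarges at most one descendant set and reduces at most one other. Simultaneous jumps of the martingales therefore have opposite signs, and their product is a supermartingale. This gives a correlation bound of the type proved by Arratia (1981):
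$$
\mathbb P(y_1,\dots,y_j\in\mathcal A_{t_1})\le(CT^{-1/2})^j.
$$

Let $W_z$ count the points of $\mathcal A_{t_1}$ that descend from $(z,T)$. The arrows before and after $t_1$ are independent, so $\mathbb E\binom{W_z}{j}\le C_jT^{j/2}$ for every $j$. Hence, up to negligible probability,
$$
\max_{z\in\Lambda}W_z\le T^{3/4}. \tag{6.4}
$$

Now follow the line from $(y,t_2)$, where $|y|\le T^2/2$, revealing the arrows backwards in time. If it is not isolated at time $s_k$, then by (2.1) it merges with another line of $\mathcal A_{s_k}$ during $[s_{k+1},s_k]$ with conditional probability at least $q=cr^{-2d}$. We have $qm\ge c'T^{4/5}$. By comparison with a binomial variable, the event of having $\delta'm$ non-isolated times but fewer than $q\delta'm/2$ mergers has negligible probability. On the other hand, $q\delta'm/2$ mergers contradict (6.4) for large $T$. A union bound over $y$ completes Step 2.

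*Step 3.* On the event of Step 2,
$$
(1-\delta')\,\xi1_{\mathcal B}\le\frac1m\sum_{k<m}\xi^{(k)}.
$$
Monotonicity and convexity then give
$$
G_T^\gamma(\xi1_{\mathcal B})\le\frac1m\sum_{k<m}G_T^{\gamma'}(\xi^{(k)}).
$$
Each term on the right is at most $\gamma'T$. By Step 1 and (6.1),
$$
\max_{k<m}\mathbb E\Big[\big(T^{-1}G_T^{\gamma'}(\xi^{(k)})-\lambda_0-\delta/2\big)_+\,\Big|\,\mathcal F_0\Big]\to0
$$
uniformly over sparse $\xi_0$. Markov's inequality yields (6.2). ∎

We next combine the block estimate with Proposition 5.1. Let $Z_t^K(\gamma)$ be the total mass for the catalyst $\xi\wedge K$.

**Lemma 6.2.** *For all $K\ge1$ and $\delta>0$ there is $C$ such that $\log Z_t^K(\gamma)-(\lambda_0+\delta)t\preceq Cg_t$ for all large $t$.*

*Proof.* Choose $A\ge1$ so that $\mathrm P_{0,0}(N>At)\le e^{-\gamma Kt}$. Paths with more than $At$ jumps contribute at most $1$ to $Z_t^K$. Put $\varepsilon=\min\{1,\delta/(\gamma K)\}$ and $B=A/\varepsilon$, and take $\delta'$ from Proposition 6.1. We will fix a large $T$ and first consider $t=nT$.

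For a path with $N\le At$, let $z_i$ be a point of $T\mathbb Z^d$ nearest to $X_{iT}$, for $0\le i<n$. Then $\mathbf z=(z_i)$ belongs to
$$
\mathcal Z=\{\mathbf z\in(T\mathbb Z^d)^n:\ell(\mathbf z)\le(A+1)t\}.
$$
We have $|\mathcal Z|\le e^{C_An}$, with $C_A$ independent of $T$.

Let $G(i,z)$ be the translate of $G_T^\gamma(\xi\wedge K)$ with centre $z$ and time interval $[iT,(i+1)T]$. Call $(i,z)$ *dense* if $M_T(i,x)>\rho+\delta'$ for some $x$ with $|x-z|\le T^2$. Call it *exceptional* if it is not dense but $G(i,z)>(\lambda_0+\delta)T$. Let $Q_1(\mathbf z)$ and $Q_2(\mathbf z)$ count the dense and the exceptional pairs $(i,z_i)$.

To bound $Q_1$, choose a witness $x_i$ for each dense pair, and put $x_i=z_i$ otherwise. Then $\ell(\mathbf x)\le(A+1+2T)t$. Proposition 5.1, with $\delta'/2$ in place of $\delta$, gives
$$
\tfrac12\delta'\,TQ_1(\mathbf z)\le CT^{-1/4}t\log(e+A+1+2T)+R.
$$
For large $T$, it follows that $T\max_{\mathcal Z}Q_1-\varepsilon t\preceq Cg_t$.

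The event that $(i,z_i)$ is exceptional belongs to $\mathcal F_{(i+1)T}$. By Proposition 6.1, its probability given $\mathcal F_{(i-1)T}$ is at most $\pi_T$. Put $\alpha=(C_A+1)/\varepsilon$. Separating even and odd $i$ by the Cauchy–Schwarz inequality, we get for large $T$
$$
\mathbb E\,e^{\alpha Q_2(\mathbf z)}\le(1+e^{2\alpha}\pi_T)^{n/2}\le e^n.
$$
Summing over $\mathcal Z$ shows that $\max_{\mathcal Z}Q_2-\varepsilon n\preceq1/\alpha$.

Fix $T$ so large that both bounds hold and $(C_A+1)/T\le\delta$. Decompose the paths according to $\mathbf z$ and the set of time blocks containing more than $BT$ jumps. There are at most $e^{(C_A+1)n}$ possibilities, and a path has at most $\varepsilon n$ such fast blocks.

Apply the Markov property at the times $iT$. A fast, dense or exceptional block contributes a factor of at most $e^{\gamma KT}$. Every other block contributes at most $e^{(\lambda_0+\delta)T}$. Thus
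$$
Z_t^K\le1+\exp\big((\lambda_0+5\delta)t+R'\big),\qquad R'\preceq\sigma:=Cg_t,
$$
where we may assume $\sigma\ge1$. Since $t/\sigma\to\infty$, for large $t$ we obtain
$$
\mathbb E\big[(Z_t^K)^{1/\sigma}\big]\le2e^{(\lambda_0+5\delta)t/\sigma}\le e^{(\lambda_0+6\delta)t/\sigma}.
$$
Monotonicity in $t$ extends this to all large $t$, with $7\delta$ in place of $6\delta$ and a larger $C$. Since $\delta$ was arbitrary, the lemma follows. ∎

The next two lemmas provide the lower bound and show that the interval $(\lambda_0,\lambda_*)$ is nonempty.

**Lemma 6.3.** *For every $\lambda<\lambda_*$ there is $C$ such that $\mathbb P(u(0,t)\ge e^{\lambda t})\ge e^{-Cb_t}$ for all large $t$.*

*Proof.* Start one rate-one walk from each site. By symmetry, the expected number that visit the origin during $[0,t]$ equals the expected range of one walk. When $D=d$, this is $O(b_t)$.

Under (H$_{\rm RW}$), multiply the intensity of the paths that visit the origin during $[0,t]$ by a constant $k$. The new law $\mathbb Q$ has relative entropy $H(\mathbb Q|\mathbb P)=O(b_t)$. Under $\mathbb Q$, we have $t^{-1}\int_0^t\xi(0,s)ds\to k\rho$ in probability. Since
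$$
u(0,t)\ge\exp\Big(-2d\kappa t+\gamma\int_0^t\xi(0,s)\,ds\Big),
$$
the event $E=\{u(0,t)\ge e^{\lambda t}\}$ has $\mathbb Q(E)\to1$ if $k$ is large. The entropy inequality $-\log\mathbb P(E)\le(H(\mathbb Q|\mathbb P)+\log2)/\mathbb Q(E)$ gives the claim.

In the other two cases, choose a box $\Lambda$ so large that, for large $t$,
$$
\mathrm P_{0,0}\big(X_s\in\Lambda\text{ for all }s\le t,\ X_t=0\big)\ge e^{-(\gamma-\lambda)t}.
$$
It suffices to show that $\xi\equiv1$ on $\Lambda\times[0,t]$ with probability at least $e^{-Cb_t}$.

For exclusion, this probability equals $\mathbb E[\rho^L]\ge\rho^{\mathbb EL}$, where $L$ counts the lines that visit $\Lambda$ during $[0,t]$. We have $\mathbb EL=O(b_t)$.

For the voter model in $d\ge3$ started from Bernoulli$(\rho)$ product measure, Bramson, Cox and Griffeath (1988) prove that the origin is occupied throughout $[0,t]$ with probability at least $e^{-Cb_t}$. That probability is $\mathbb E[\rho^L]$, where $L$ counts the ancestors at time zero of $\{0\}\times[0,t]$. In equilibrium, $L$ is replaced by the number of coalescence classes, which is no larger. So the same bound holds, and Lemma 4.1 extends it from one site to $\Lambda$. ∎

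**Lemma 6.4.** *We have $\lambda_0<\lambda_*$.*

*Proof.* Only the bounded catalysts need an argument. Let $\delta=(1-\rho)/6$, and choose $A$ with $\mathrm P_{0,0}(N>At)\le e^{-t}$. Fix $\tau$ so that $C\tau^{-1/4}\log(e+A)\le\delta$, with $C$ from Proposition 5.1. Let $t=n\tau$ and
$$
\bar M(i,x)=\frac2\tau\int_{\tau/2}^\tau P_\tau\xi_{i\tau+s}(x)\,ds\in[0,1].
$$
Apply Proposition 5.1 to the shifted catalysts $\xi_{\cdot+\tau+s}$ and average over $s\in[\tau/2,\tau]$. By Jensen's inequality the averaged remainder is still $\preceq Cg_t$, so it is at most $\delta t$ with probability tending to one. On that event, every path with $N\le At$ satisfies
$$
\frac1n\sum_{i<n}\bar M(i,X_{i\tau})\le\rho+3\delta=1-3\delta.
$$
For such a path, the number $L$ of indices with $\bar M(i,X_{i\tau})\le1-\delta$ is at least $2\delta n$.

The kernel $P_\tau(x,\cdot)$ has mass at most $\delta/2$ outside a ball of fixed radius around $x$. Inside that ball, the transition probabilities of $X$ at times in $[\tau/2,\tau]$ are bounded below. So if $\bar M(i,x)\le1-\delta$, the mean time spent by $X$ on vacant sites during the block is bounded below. Hence, for some $c>0$,
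$$
\mathrm E_{i\tau,x}\exp\Big(-\gamma\int_{i\tau}^{(i+1)\tau}(1-\xi(X_s,s))\,ds\Big)\le e^{-c}.
$$
The Markov property gives $\mathrm E_{0,0}\exp\big(cL-\gamma\int_0^t(1-\xi(X_s,s))ds\big)\le1$. With probability tending to one, we conclude that $e^{-\gamma t}Z_t\le e^{-2c\delta n}+e^{-t}$. Therefore $\lambda_0<\gamma$. ∎

**Proof of Theorem 3.1.** The inequality $\lambda_0<\lambda_*$ is Lemma 6.4.

*Part 2.* The assertion is equivalent to $\log Z_t-(\lambda_0+\delta)t\preceq Cg_t$. For the bounded catalysts, this is Lemma 6.2 with $K=1$.

Under (H$_{\rm RW}$), let $q,q'$ be conjugate exponents, and apply Lemma 5.2 with $\varepsilon$ in place of $\delta$. Since $N$ is Poisson with mean $2d\kappa t$, Hölder's inequality gives, for integer $t$,
$$
\log Z_t\le\gamma(\varepsilon t+R)+\frac{2d\kappa t}{q'}\big(e^{q'\gamma\varepsilon}-1\big)+\frac1q\log Z_t^K(q\gamma).
$$
Choose $q>1$ so that $\lambda_0(q\gamma,\rho)\le\lambda_0+\delta/4$. Then choose $\varepsilon$ so that the two deterministic terms add up to at most $\delta t/4$. Lemma 6.2, applied with $q\gamma$ and $\delta/4$, gives the bound with $3\delta/4$. Monotonicity of $Z_t$ covers noninteger $t$.

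*Part 3.* The upper bound follows from part 2 with $\delta<\lambda-\lambda_0$ and Markov's inequality. The lower bound is Lemma 6.3.

*Part 1.* We have $u(0,t+s)\ge U_{0,t}(0,0)\,U_{t,t+s}(0,0)$. By Lemma 4.1, the function $t\mapsto\log\mathbb E[u(0,t)^p]$ is superadditive. It is also bounded below by $-2d\kappa pt$, so $\lambda_p$ exists. By Jensen's inequality, $\lambda_p$ is nondecreasing in $p$ and at least $\lambda_0$.

If $D\ge3$, then $g_t=1$, and part 2 gives $\lambda_p\le\lambda_0+\delta$ for all small $p$. If $D\le2$, then $b_t=o(t)$, and Lemma 6.3 gives $\|u(0,t)\|_p\ge e^{\lambda t-Cb_t/p}$ for every $\lambda<\lambda_*$. The bound $\lambda_p\le\lambda_*$ is trivial, so $\lambda_p=\lambda_*$.

*Part 4.* Lemma 4.1 also gives
$$
\mathbb P\big(u(0,t+s)\ge e^{\lambda t+\mu s}\big)\ge\mathbb P\big(u(0,t)\ge e^{\lambda t}\big)\,\mathbb P\big(u(0,s)\ge e^{\mu s}\big).
$$
Together with Lemma 6.3, this shows that
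$$
\mathcal I(\lambda)=-\lim_{t\to\infty}t^{-1}\log\mathbb P(u(0,t)\ge e^{\lambda t})
$$
exists and is finite and convex for $\lambda<\lambda_*$. It also shows that $\mathbb P(u(0,t)\ge e^{\lambda t})\le e^{-t\mathcal I(\lambda)}$ for every $t$.

Fix $\lambda\in(\lambda_0,\lambda_*)$. Markov's inequality gives $\mathcal I(\lambda)\ge\sup_{p>0}p(\lambda-\lambda_p)$. For the converse, let $\bar p$ be a supporting slope of $\mathcal I$ at $\lambda$. Since $\mathcal I(0)=0$ and $\mathcal I(\lambda)>0$ by part 3, we have $\bar p\lambda\ge\mathcal I(\lambda)>0$. For $0<p<\bar p$,
$$
\mathbb E[u(0,t)^p]\le1+\int_0^{\lambda_*}pt\,e^{t(p\mu-\mathcal I(\mu))}\,d\mu\le1+\frac p{\bar p-p}\,e^{t(\bar p\lambda-\mathcal I(\lambda))}.
$$
Hence $p(\lambda-\lambda_p)\ge\mathcal I(\lambda)-(\bar p-p)\lambda$. Letting $p\uparrow\bar p$ completes the proof. ∎

## 7. Conclusion and future directions

For the three standard moving catalysts, growth at an atypically high rate has the same large deviation speed as an atypically large occupation time of one site. Consequently, the annealed exponents recover the quenched exponent exactly when the time correlations of the catalyst are integrable. Neither weak coupling nor fast diffusion is required.

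We have treated nearest-neighbour catalysts only. Gärtner, den Hollander and Maillard (2012) also allow general symmetric jump kernels for exclusion and for the voter model. We expect the same criterion to hold there, but for kernels with heavy tails the localization in Proposition 6.1 would have to be changed.

Two quantitative questions remain open. When $D\le2$, we have identified the speed but not the rate function. When $D\ge3$, our argument gives no rate for the convergence $\lambda_p\downarrow\lambda_0$, because Lemma 5.3 relies on the subadditive ergodic theorem.
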